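\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\C}{\mathbb C}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rf}[1]{{\rm(\ref{#1}.)}}

\title{On the simple modules of the insertion-elimination Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

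The insertion-elimination Lie algebras were introduced by A.~Connes and D.~Kreimer \cite{CK} in the setting of renormalization. For rooted trees, M.~Szczesny \cite{Sz} studied a simple Lie algebra $\g=\n_-\oplus\C d\oplus\n_+$ of this kind, whose triangular decomposition resembles that of the Virasoro algebra. He proved that its Verma modules $W(\lambda)$ are simple for generic $\lambda$. Later, M.~Ondrus and E.~Wiesner \cite{OW} proved that its standard Whittaker modules are simple under some conditions on the inducing character. To our knowledge, the exceptional weights and the exceptional characters have not been determined.

We solve both problems: the only exceptional weight is $0$, and the only exceptional character is $0$. The first answer comes from an explicit orthogonal basis for the Shapovalov form, which yields the Kac determinant of $\g$ and the list of its unitary lowest weight modules. The second is part of a classification of all the simple $\g$-modules on which $\n_-$ acts locally finitely. For the Virasoro algebra, such modules were classified by V.~Mazorchuk and K.~Zhao \cite{MZ}.

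The first part describes $\g$ and its Verma modules. In the second part, we let $\g$ act on forests by first order differential operators which depend on $\lambda$. These modules play the role that Fock modules play in the work of B.~Feigin and D.~Fuchs \cite{FF}. In the third part, we diagonalize the Shapovalov form and draw the consequences for the category $\mathcal O$. In the last part, we show that every nontrivial finite dimensional simple $\n_-$-module induces a simple $\g$-module, and we deduce the classification.

All vector spaces and tensor products are over $\C$.

\section{The insertion-elimination Lie algebra.}

\subsection{Grafting and pruning.}

\begin{notation}
A tree is a finite, nonempty, nonplanar rooted tree, taken up to isomorphism. We write $|t|$ for the number of vertices of $t$, $\sigma(t)$ for the order of its automorphism group, and $\bullet$ for the tree with one vertex. Let $L$ be the vector space with basis the trees, graded by $|t|$.

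If $v$ is a vertex of $s$, the tree $s\circ_v t$ is obtained by joining the root of $t$ to $v$ with a new edge. We set $s\circ t=\sum_v s\circ_v t$, and we denote by $n(s,t;u)$ the coefficient of $u$ in $s\circ t$. Removing an edge $e$ from a tree $u$ leaves a trunk $R_e(u)$, which contains the root, and a branch $P_e(u)$. We denote by $m(s,t;u)$ the number of edges $e$ such that $R_e(u)=s$ and $P_e(u)=t$.
\end{notation}

The difference $(s\circ a)\circ b-s\circ(a\circ b)$ is the sum of all the ways of grafting both $a$ and $b$ on vertices of $s$. It is symmetric in $a$ and $b$, so $L$ is a pre-Lie algebra. We also have
\begin{equation}\label{count}
\sigma(u)\,n(s,t;u)=\sigma(s)\,\sigma(t)\,m(s,t;u),
\end{equation}
since both sides count the pairs formed by a vertex $v$ of $s$ and an isomorphism $s\circ_v t\to u$.

\begin{definition}[\cite{CK}, \cite{Sz}]
For every tree $t$, define endomorphisms of $L$ by
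\[
D_t^+s=s\circ t,\qquad D_t^-u=\sum_s m(s,t;u)\,s,\qquad d\,s=|s|\,s .
\]
The insertion-elimination Lie algebra $\g$ is the span of $d$ and of all the $D_t^\pm$. We extend the notation $D_T^+$ linearly to $T\in L$.
\end{definition}

As in \cite{Ho}, we equip $L$ with the bilinear form $\langle s,t\rangle=\delta_{s,t}\,\sigma(t)$, and we write $X^*$ for the adjoint of $X$. The next lemma is known \cite{Sz}. We include its proof in order to fix the conventions.

\begin{lemma}\label{rel}
We have $d^*=d$ and $(D_t^+)^*=\sigma(t)D_t^-$. The operators $d$ and $D_t^\pm$ are linearly independent, and they span a Lie algebra in which
\[
\begin{array}{cl}
(i)& [d,D_t^\pm]=\pm|t|\,D_t^\pm,\\[2pt]
(ii)& [D_a^+,D_b^+]=D^+_{b\circ a-a\circ b},\\[2pt]
(iii)& [D_a^-,D_b^+]=\delta_{a,b}\,d+D^+_{D_a^-b}+\sum_c n(c,b;a)\,D_c^- .
\end{array}
\]
\end{lemma}

\begin{proof}
The formula for $(D_t^+)^*$ is (\ref{count}). The $D_t^+$ are independent because the trees $\bullet\circ t$ are distinct, and the $D_t^-$ are independent by adjunction. Comparing degrees gives the independence of the whole family, as well as $(i)$. The pre-Lie identity gives $(ii)$. By adjunction, the span of the $D_t^-$ is also closed under the bracket.

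For $(iii)$, we compute $D_a^-D_b^+s$ by cutting an edge $e$ of $s\circ_v b$. There are four cases.
\begin{itemize}
\item The edge $e$ is the new one. These terms give $\delta_{a,b}|s|\,s$.
\item It is an edge of $b$. These terms give $s\circ(D_a^-b)$.
\item It is an edge of $s$, and $v$ lies in $P_e(s)$. These terms give $\sum_c n(c,b;a)D_c^-s$.
\item It is an edge of $s$, and $v$ lies in $R_e(s)$. These terms give $D_b^+D_a^-s$.\qedhere
\end{itemize}
\end{proof}

We write $\n_\pm$ for the span of the $D_t^\pm$, and $\g_j$ for the eigenspace of $\operatorname{ad}d$ with eigenvalue $j$. The map $x\mapsto x^*$ is an anti-involution of $\g$, which we extend to $U(\g)$.

\subsection{Verma modules.}

\begin{definition}
For $\lambda\in\C$, the Verma module $W(\lambda)$ is the $\g$-module generated by a vector $v_\lambda$ subject to the relations $\n_-v_\lambda=0$ and $dv_\lambda=\lambda v_\lambda$. Its Shapovalov form is the unique bilinear form such that
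\[
\langle v_\lambda,v_\lambda\rangle=1\qquad\hbox{and}\qquad\langle xw,w'\rangle=\langle w,x^*w'\rangle\quad(x\in\g).
\]
\end{definition}

We use the following standard consequences of the Poincar\'e-Birkhoff-Witt (PBW) theorem. The module $W(\lambda)$ is free of rank one over $U(\n_+)$. The radical of the Shapovalov form is its largest proper submodule. For fixed $u,u'\in U(\n_+)$, the number $\langle uv_\lambda,u'v_\lambda\rangle$ is a polynomial in $\lambda$.

\section{The action of $\g$ on forests.}

\begin{notation}
Let $S$ be the symmetric algebra of $L$. Its monomials $A=t_1\cdots t_k$ are the forests. We write $|A|$ for the number of vertices of $A$, $\ell(A)=k$ for its length, and $\sigma(A)$ for the order of its automorphism group. The algebra $S$ is graded by $|A|$, and $\varepsilon$ denotes the constant term.

Every endomorphism $X$ of $L$ extends to a derivation $\overline X$ of $S$, and $X\mapsto\overline X$ preserves brackets. We set $A\circ t=\overline{D_t^+}A$ and $E=\overline d$. Finally, $m_t$ is the multiplication by $t$, and $\partial_t$ is the partial derivative with respect to $t$.
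\end{notation}

\begin{definition}\label{rho}
For $\lambda\in\C$, let $\rho_\lambda:\g\to\End(S)$ be the linear map given by
\[
\rho_\lambda(D_t^+)=\overline{D_t^+}+\lambda\,m_t,\qquad
\rho_\lambda(D_t^-)=\overline{D_t^-}+\partial_t,\qquad
\rho_\lambda(d)=E+\lambda .
\]
\end{definition}

\begin{lemma}\label{root}
Let $B_+:S\to L$ be the linear isomorphism which joins all the trees of a forest to a new root. Then $B_+\rho_1(x)=xB_+$ for every $x\in\g$.
\end{lemma}

\begin{proof}
Grafting $t$ on the root of $B_+(A)$ gives $B_+(tA)$, and grafting it on the other vertices gives $B_+(A\circ t)$. In $D_t^-B_+(A)$, the edges at the root give $B_+(\partial_tA)$, and the other edges give $B_+(\overline{D_t^-}A)$. For $d$, note that $|B_+(A)|=|A|+1$.
\end{proof}

\begin{proposition}
For every $\lambda$, the map $\rho_\lambda$ is a representation of $\g$. We denote this module by $F(\lambda)$.
\end{proposition}

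\begin{proof}
The brackets with $d$ are preserved by homogeneity. The restriction of $\rho_\lambda$ to $\n_-$ does not depend on $\lambda$, so it is a representation by \rf{root}. Since $[\overline X,m_b]=m_{Xb}$, we have
\[
[\rho_\lambda(D_a^+),\rho_\lambda(D_b^+)]=\overline{[D_a^+,D_b^+]}+\lambda\,m_{b\circ a-a\circ b},
\]
which agrees with $(ii)$ of \rf{rel}. The derivation $[\partial_a,\overline{D_b^+}]$ sends a tree $c$ to the constant $n(c,b;a)$. Hence
\[
[\rho_\lambda(D_a^-),\rho_\lambda(D_b^+)]=\overline{[D_a^-,D_b^+]}+\lambda\,\delta_{a,b}+\lambda\,m_{D_a^-b}+\sum_c n(c,b;a)\,\partial_c ,
\]
which agrees with $(iii)$ of \rf{rel}.
\end{proof}

\begin{proposition}\label{form}
For $\lambda\neq0$, define a bilinear form on $S$ by
\[
(A,B)_\lambda=\delta_{A,B}\,\sigma(A)\,\lambda^{-\ell(A)}
\]
on forests. Then $\rho_\lambda(x^*)$ is the adjoint of $\rho_\lambda(x)$ for every $x\in\g$.
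\end{proposition}

\begin{proof}
Forests of different lengths are orthogonal, and
\[
(s_1\cdots s_k,\,t_1\cdots t_k)_\lambda=\lambda^{-k}\sum_{\pi\in\mathfrak S_k}\ \prod_{i=1}^k\langle s_i,t_{\pi(i)}\rangle .
\]
It follows that the adjoint of $\overline X$ is $\overline{X^*}$, and that the adjoint of $\lambda m_t$ is $\sigma(t)\partial_t$. We conclude with \rf{rel}.
\end{proof}

The operator $\rho_1(D_t^+)$ sends $A$ to $At+A\circ t$. This is the right multiplication by $t$ for the product by which J.-M.~Oudom and D.~Guin \cite{OG} identify the symmetric algebra of a pre-Lie algebra with its enveloping algebra. The map $\Phi$ below is their isomorphism, written for the opposite product.

\begin{proposition}\label{phi}
The map $\Phi:U(\n_+)\to S$, $u\mapsto\rho_1(u)1$, is an isomorphism of graded vector spaces, and
\[
\Phi(D_{t_1}^+\cdots D_{t_k}^+)=t_1\cdots t_k+\hbox{forests of length}<k .
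\]
Moreover, if $\Phi(u)$ is a forest $A$, then $\rho_\lambda(u)1=\lambda^{\ell(A)}A$.
\end{proposition}

\begin{proof}
The operator $\overline{D_t^+}$ preserves the length, and $m_t$ increases it by one. This gives the displayed formula, and the PBW theorem shows that $\Phi$ is bijective. For the same reason, the operator $K:A\mapsto\lambda^{\ell(A)}A$ satisfies $K\rho_1(D_t^+)=\rho_\lambda(D_t^+)K$. As $K1=1$, we get $\rho_\lambda(u)1=K\Phi(u)$.
\end{proof}

\begin{corollary}\label{domain}
If $a$ and $b$ are nonzero elements of $L$, then $a\circ b\neq0$.
\end{corollary}

\begin{proof}
By \rf{root} and \rf{phi}, $L$ is a free module of rank one over the domain $U(\n_+)$. So the nonzero element $D_b^+$ acts injectively on it.
\end{proof}

\section{The Shapovalov form.}

\subsection{An orthogonal basis.}

For every forest $A$, we set $e_A=\Phi^{-1}(A)\,v_\lambda$. These vectors form a basis of $W(\lambda)$, and $e_A$ has weight $\lambda+|A|$.

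\begin{theorem}\label{shap}
For every $\lambda\in\C$ and all forests $A$ and $B$,
\[
\langle e_A,e_B\rangle=\delta_{A,B}\,\sigma(A)\,\lambda^{\ell(A)} .
\]
\end{theorem}

\begin{proof}
Both sides are polynomials in $\lambda$, so we may assume $\lambda\ne0$. The vector $1\in F(\lambda)$ has weight $\lambda$ and is killed by $\n_-$. Hence there is a morphism $\pi:W(\lambda)\to F(\lambda)$ with $\pi(v_\lambda)=1$. By \rf{form}, the pull-back of $(\ ,\ )_\lambda$ along $\pi$ is the Shapovalov form. By \rf{phi}, $\pi(e_A)=\lambda^{\ell(A)}A$. Therefore
\[
\langle e_A,e_B\rangle=\lambda^{\ell(A)+\ell(B)}(A,B)_\lambda=\delta_{A,B}\,\sigma(A)\,\lambda^{\ell(A)} .\qedhere
\]
\end{proof}

\begin{corollary}\label{verma}\quad
\begin{itemize}
\item[(i)] In any PBW basis formed from the $D_t^+$, the determinant of the Shapovalov form on the weight space $W(\lambda)_{\lambda+n}$ is
\[
\prod_{|A|=n}\sigma(A)\,\lambda^{\ell(A)} .
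\]
\item[(ii)] The module $W(\lambda)$ is simple if and only if $\lambda\neq0$, and it is then isomorphic to $F(\lambda)$. The simple quotient of $W(0)$ is the trivial module.
\item[(iii)] The simple quotient of $W(\lambda)$ is unitary, for the antilinear anti-involution which agrees with $x\mapsto x^*$ on $d$ and on the $D_t^\pm$, if and only if $\lambda$ is real and $\lambda\geq0$.
\end{itemize}
\end{corollary}

\begin{proof}
By \rf{phi}, the matrix which passes from a PBW basis to the basis $(e_A)$ is unitriangular. This gives $(i)$. For $\lambda\neq0$, the form is nondegenerate and the map $\pi$ above is bijective. For $\lambda=0$, the radical is spanned by the $e_A$ with $A\neq1$. This gives $(ii)$.

In a unitary module, $d$ is self-adjoint, so $\lambda$ must be real. Since $\Phi$ is defined over $\mathbb Q$, the invariant Hermitian form then has the Gram matrix of \rf{shap}. This matrix is positive semidefinite exactly when $\lambda\geq0$.
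\end{proof}

\begin{example}
In weight $\lambda+2$, the orthogonal basis consists of $\big((D_\bullet^+)^2-D^+_{\bullet\circ\bullet}\big)v_\lambda$ and $D^+_{\bullet\circ\bullet}v_\lambda$. Their squares are $2\lambda^2$ and $\lambda$. For $n=1,\dots,5$, the exponent of $\lambda$ in the determinant is $1$, $3$, $7$, $17$, $39$.
\end{example}

\subsection{The category $\mathcal O$.}

A $\g$-module belongs to $\mathcal O$ if $d$ is diagonalizable on it, with finite dimensional eigenspaces, and if its weights lie in finitely many sets of the form $\lambda+\mathbb N$.

\begin{proposition}\label{ss}
A module of $\mathcal O$ which has no trivial subquotient is a direct sum of simple Verma modules.
\end{proposition}

\begin{proof}
Let $V$ be such a module. We may assume that its weights lie in $\lambda+\mathbb N$, with $V_\lambda\neq0$. The space $V_\lambda$ is killed by $\n_-$. We have $\lambda\neq0$, for otherwise a nonzero vector of $V_0$ would generate a submodule with a trivial quotient.

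By \rf{verma}, $W(\lambda)\otimes V_\lambda$ is semisimple, and each of its nonzero submodules has a vector of weight $\lambda$. So it maps isomorphically onto $V'=U(\g)V_\lambda$. Let $V''$ be the sum of the submodules of $V$ which do not have the weight $\lambda$. Then $V'\cap V''=0$.

By the PBW theorem, a vector of $V_{\lambda+n}$ which is killed by $U(\n_-)_{-n}$ belongs to $V''$. Hence the codimension of $V''_{\lambda+n}$ in $V_{\lambda+n}$ is at most
\[
\dim U(\n_-)_{-n}\cdot\dim V_\lambda=\dim V'_{\lambda+n},
\]
and $V=V'\oplus V''$. We repeat the argument with $V''$. Every weight space is exhausted after finitely many steps.
\end{proof}

\begin{corollary}\label{zero}
Define integers $p_j$ by $\sum_{j\ge1}p_jq^j=1-\big(\sum_Aq^{|A|}\big)^{-1}$, where $A$ runs over the forests. There is an exact sequence
\[
0\longrightarrow\bigoplus_{j\geq1}W(j)^{\oplus p_j}\longrightarrow W(0)\longrightarrow\C\longrightarrow0 .
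\]
\end{corollary}

\begin{proof}
The weights of the kernel of $W(0)\to\C$ are positive, so \rf{ss} applies to it. The multiplicities are read from its character.
\end{proof}

\begin{remark}
By \rf{zero}, the augmentation ideal of $U(\n_+)$ is a free module, so the graded Lie algebra $\n_+$ is free. This recovers a theorem of L.~Foissy \cite{Fo} and F.~Chapoton \cite{Ch}.
\end{remark}

\section{Whittaker modules and locally finite modules.}

In this section, $\bb=\C d\oplus\n_+$, and $\tau:\n_-\to\End(N)$ is a finite dimensional simple module.

\begin{definition}
We set $M(N)=U(\g)\otimes_{U(\n_-)}N$. As a vector space, it is $U(\bb)\otimes N$.
\end{definition}

When $\dim N=1$, these are the standard Whittaker modules of \cite{OW}, up to the automorphism $x\mapsto-x^*$ which exchanges $\n_-$ and $\n_+$. As in B.~Kostant's work \cite{Ko}, the question of simplicity comes down to finding the copies of $N$ inside $M(N)$.

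\begin{lemma}\label{socle}
The module $M(N)$ is a union of finite dimensional $\n_-$-submodules, all of whose composition factors are isomorphic to $N$. In particular, every nonzero submodule of $M(N)$ contains a copy of $N$.
\end{lemma}

\begin{proof}
Let $U^{r}$ be the span of the products $y_1\cdots y_k$ with $y_i\in\g_{j_i}$, $j_i\geq0$ and $\sum(j_i+1)\leq r$. The space $M^r=U^r\otimes N$ is finite dimensional. It suffices to prove that, for $x\in\n_-$ homogeneous, $u\in U^r$ and $w\in N$,
\[
x(u\otimes w)-u\otimes xw\in M^{r-1}.
\]
This is clear for $u=1$, and we proceed by induction on $r$. For $u=yu'$ with $y\in\g_j$ and $u'\in U^{r-j-1}$, we have
\[
x(u\otimes w)=y\,x(u'\otimes w)+[x,y](u'\otimes w).
\]
By induction, the first term equals $u\otimes xw$ modulo $M^{r-1}$. The element $[x,y]$ lies in $\g_{j'}$ for some $j'<j$. If $j'\geq0$, the second term lies in $M^{r-j+j'}$. If $j'<0$, it lies in $M^{r-j-1}$ by induction. In both cases it lies in $M^{r-1}$.
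\end{proof}

\subsection{Twisting the forest module.}

\begin{notation}
Let $\widehat S$ be the completion of $S$ with respect to its grading. From now on, $\lambda$ is an indeterminate, and $\g$ acts on $\widehat S[\lambda]$ by the formulas of \rf{rho}. We let it act on $\widehat S[\lambda]\otimes N$ and on $\widehat S[\lambda]\otimes\End(N)$ through the first factor.

For $x\in\n_-$, we write $\delta_x=\rho_\lambda(x)$. This is a derivation which lowers the degree and does not involve $\lambda$. On $\widehat S[\lambda]\otimes\End(N)$, we set
\[
\nabla_xP=\delta_xP+[\tau(x),P].
\]
\end{notation}

\begin{lemma}\label{gamma}\quad
\begin{itemize}
\item[(i)] An element of $\widehat S$ which is killed by all the $\delta_x$ is a constant.
\item[(ii)] There is an invertible element $\Gamma\in\widehat S\otimes\End(N)$, with constant term $\Id$, such that $\delta_x\Gamma=\Gamma\tau(x)$ for all $x\in\n_-$.
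\item[(iii)] The element $\Omega=\Gamma^{-1}E\Gamma$ satisfies $\nabla_x\Omega=j\,\tau(x)$ for $x\in\g_{-j}$, $j\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in U(\n_-)$ and $P\in S$, we have $\varepsilon(uP)=(\Phi(u^*),P)_1$ by \rf{form}. By \rf{phi}, this pairing is perfect in each degree. So $P\mapsto(u\mapsto\varepsilon(uP))$ is an isomorphism from $\widehat S$ onto the dual of $U(\n_-)$. This proves $(i)$.

For $(ii)$, define $\Gamma$ by $\varepsilon(u\Gamma)=\tau(u)$. Its constant term is $\Id$, so it is invertible. Both $\delta_x\Gamma$ and $\Gamma\tau(x)$ correspond to the map $u\mapsto\tau(u)\tau(x)$, so they are equal.

For $(iii)$, we have $\delta_x(\Gamma^{-1})=-\tau(x)\Gamma^{-1}$ and $\delta_xE=(E+j)\delta_x$. Hence
\[
\delta_x\Omega=-\tau(x)\Omega+\Omega\tau(x)+j\tau(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{poly}
Let $P\in S\otimes\End(N)$. If $\nabla_xP$ is constant for all $x\in\n_-$, then the traceless part of $P$ is constant. If $\nabla_xP=0$ for all $x$, then $P\in\C\Id$.
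\end{lemma}

\begin{proof}
The operators $\nabla_x$ respect the decomposition $\End(N)=\C\Id\oplus\mathfrak{sl}(N)$. Suppose that the traceless part of $P$ is nonzero, and let $P'$ be its homogeneous component of highest degree. Since $\delta_x$ lowers the degree, $[\tau(x),P']$ is the component of that degree in the traceless part of $\nabla_xP$. By Schur's lemma, these commutators cannot all vanish.

In the first case, this forces $P'$ to have degree $0$. In the second case, it is a contradiction. Then $P$ is scalar-valued, and it is constant by $(i)$ of \rf{gamma}.
\end{proof}

We now conjugate the action of $\g$ on $\widehat S[\lambda]\otimes\End(N)$ by the left multiplication by $\Gamma$. We obtain a representation $\widetilde\rho$ for which
\begin{equation}\label{twist}
\widetilde\rho(D_t^+)P=\lambda\,tP+\Gamma^{-1}(\Gamma\circ t)P+P\circ t,\qquad
\widetilde\rho(d)P=\lambda P+\Omega P+EP .
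\end{equation}
A linear map $\varphi:N\to M(N)$ is the same thing as an element $\sum u_i\otimes X_i$ of $U(\bb)\otimes\End(N)$. We set
\[
\theta(\varphi)=\sum_i\big(\widetilde\rho(u_i)\Id\big)X_i\ \in\ \widehat S[\lambda]\otimes\End(N).
\]
The order of $\varphi$ is its degree for the PBW filtration of $U(\bb)$. If the order is $k$, the symbol of $\varphi$ is its class in $S^k(\bb)\otimes\End(N)$.

\begin{lemma}\label{theta}\quad
\begin{itemize}
\item[(i)] If $\varphi\neq0$ has order $k$, then $\theta(\varphi)$ has degree $k$ in $\lambda$. Its leading coefficient lies in $S\otimes\End(N)$, and is obtained from the symbol of $\varphi$ by the substitution $d\mapsto1$, $D_t^+\mapsto t$.
\item[(ii)] If $\varphi$ is a morphism of $\n_-$-modules, then $\nabla_x\theta(\varphi)=0$ for all $x\in\n_-$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(i)$ follows from (\ref{twist}), because the substitution is injective on $S^k(\bb)$.

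By \rf{gamma}, $w\mapsto\Gamma w$ is a morphism of $\n_-$-modules from $N$ to $\widehat S[\lambda]\otimes N$. It extends to a morphism of $\g$-modules on $M(N)$, whose composite with $\varphi$ is $w\mapsto\Gamma\theta(\varphi)w$. If $\varphi$ is a morphism, we get $\delta_x(\Gamma\theta(\varphi))=\Gamma\theta(\varphi)\tau(x)$. Expanding the left side and cancelling $\Gamma$ gives $(ii)$.
\end{proof}

\subsection{The classification.}

\begin{proposition}\label{hom}
Let $\varphi:N\to M(N)$ be a morphism of $\n_-$-modules. If $N$ is trivial, then $\varphi\in\C[d]\otimes\Id$. Otherwise, $\varphi\in\C\otimes\Id$.
\end{proposition}

\begin{proof}
Let $\varphi\neq0$ have order $k$. By \rf{theta} and \rf{poly}, the leading coefficient of $\theta(\varphi)$ is a nonzero scalar. After rescaling, we thus have
\[
\varphi=d^k\otimes\Id+\varphi',\qquad\hbox{with }\varphi'\hbox{ of order less than }k .
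\]
If $N$ is trivial, then $d^k\otimes\Id$ is itself a morphism, and we conclude by induction on $k$. We now assume that $N$ is nontrivial and that $k\geq1$, and we look for a contradiction.

\smallskip
\emph{First step: $N$ has dimension one.} By (\ref{twist}),
\[
\theta(d^k\otimes\Id)=\lambda^k\Id+k\lambda^{k-1}\Omega+\hbox{lower powers of }\lambda .
\]
By \rf{theta}, the coefficient of $\lambda^{k-1}$ in $\theta(\varphi')$ can be written $-kP$ with $P\in S\otimes\End(N)$, and we have $\nabla_x(\Omega-P)=0$. So $\nabla_xP=j\tau(x)$ for $x\in\g_{-j}$.

Let $P^0$ and $\tau^0(x)$ denote the traceless parts. By \rf{poly}, $P^0$ is constant, and so
\[
[\tau^0(x),P^0]=j\,\tau^0(x)\qquad(x\in\g_{-j}).
\]
Thus $\tau^0(x)$ lowers the eigenvalues of $P^0$ by $j$. An eigenvector of $P^0$ whose eigenvalue has minimal real part is killed by all the $\tau^0(x)$. It spans a submodule of $N$, and therefore $\dim N=1$.

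\smallskip
\emph{Second step: $\log\Gamma$ is a polynomial.} Now $\tau$ is a nonzero character and $\nabla_x=\delta_x$. Put $g=\log\Gamma\in\widehat S$, so that $\delta_xg=\tau(x)$ and $\Omega=Eg$. By $(i)$ of \rf{gamma}, $Eg-P$ is constant. Hence $g$ is a nonzero element of $S$ without constant term.

Let $h$ be its homogeneous component of highest degree, and let $p\geq1$ be this degree. For $x\in\g_{-j}$, the element $\delta_xh$ equals $\tau(x)$ if $j=p$, and vanishes otherwise. As $h$ is not constant, $\tau$ is nonzero on $\g_{-p}$. The coefficient in $h$ of a tree $t$ with $p$ vertices is $\varepsilon(\rho_\lambda(D_t^-)h)=\tau(D_t^-)$. So the part of $h$ of length one is a nonzero element $a$ of $L$.

\smallskip
\emph{Third step: passing to a graded identity.} We grade $S[\lambda]$ by giving the degree $p$ to $\lambda$. We give the weight $p$ to $d$, and the weight $p+|t|$ to $D_t^+$. In (\ref{twist}), we now have $\Gamma^{-1}(\Gamma\circ t)=g\circ t$. So $\widetilde\rho(d)$ and $\widetilde\rho(D_t^+)$ preserve $S[\lambda]$ and raise the degree by at most their weight. Their components of highest degree are the multiplications by
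\[
y_0=\lambda+p\,h\qquad\hbox{and}\qquad y_t=\lambda\,t+h\circ t .
\]
Expand $\varphi$ in a PBW basis, and let $r>0$ be the largest weight of a monomial which occurs. The monomials of weight $r$ define a nonzero polynomial $Q$ in commuting variables $Y_0$ and $Y_t$. The component of degree $r$ of $\theta(\varphi)$ is $Q(y)$.

This component is nonzero. Indeed, its leading coefficient in $\lambda$ is obtained from the part of $Q$ of highest total degree by the substitution $Y_0\mapsto1$, $Y_t\mapsto t$. On the other hand, $\theta(\varphi)\in\C[\lambda]$ by $(ii)$ of \rf{theta} and $(i)$ of \rf{gamma}. Hence
\[
Q(y)=c\,\lambda^q,\qquad\hbox{with }c\neq0,\ q\geq1\hbox{ and }r=pq .
\]

\smallskip
\emph{Last step.} Extend the notation $Y_T$ linearly to $T\in L$. Since $Q$ is homogeneous of weight $pq$, it has the form
\[
Q=c'\,Y_0^q+\sum_{i=0}^{q-2}Y_0^i\,Y_{T_i}+\hbox{terms of degree at least two in the }Y_t,
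\]
with $T_i\in L$. The terms of length zero in $Q(y)=c\lambda^q$ give $c'=c$. The terms of length one give
\[
c\,pq\,\lambda^{q-1}a+\sum_{i=0}^{q-2}\lambda^i\,(\lambda T_i+a\circ T_i)=0 .
\]
With the convention $T_{-1}=0$, this reads
\[
T_{q-2}=-c\,pq\,a\qquad\hbox{and}\qquad T_{i-1}=-a\circ T_i\quad(0\leq i\leq q-2).
\]
As $a\neq0$, it follows from \rf{domain} that $T_{q-2},\dots,T_0,T_{-1}$ are all nonzero. This contradicts $T_{-1}=0$.
\end{proof}

\begin{theorem}\label{whit}
The module $M(N)$ is simple if and only if $N$ is nontrivial. In particular, the standard Whittaker module attached to a character is simple if and only if this character is nonzero.
\end{theorem}

\begin{proof}
Let $N$ be nontrivial. A nonzero submodule of $M(N)$ contains a copy of $N$ by \rf{socle}. By \rf{hom}, this copy is $1\otimes N$, which generates $M(N)$. If $N$ is trivial, every Verma module is a proper nonzero quotient of $M(N)$.
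\end{proof}

\begin{theorem}
Up to isomorphism, the simple $\g$-modules on which $\n_-$ acts locally finitely are:
\begin{itemize}
\item[(i)] the trivial module;
\item[(ii)] the Verma modules $W(\lambda)$, for $\lambda\neq0$;
\item[(iii)] the modules $M(N)$, where $N$ runs over the isomorphism classes of nontrivial finite dimensional simple $\n_-$-modules.
\end{itemize}
These modules are pairwise nonisomorphic.
\end{theorem}

\begin{proof}
The modules of the list are simple by \rf{verma} and \rf{whit}. Each is a quotient of some $M(N)$, so $\n_-$ acts locally finitely on it by \rf{socle}. The same lemma shows that the module determines $N$. The modules for which $N$ is trivial are distinguished by their lowest weights.

Conversely, let $V$ be a simple module on which $\n_-$ acts locally finitely. It contains a finite dimensional simple $\n_-$-module $N$, so it is a quotient of $M(N)$. If $N$ is nontrivial, then $V\cong M(N)$ by \rf{whit}.

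Suppose that $N=\C v$ is trivial. The kernel of $M(N)\to V$ is nonzero, because $M(N)$ is not simple. By \rf{socle} and \rf{hom}, it contains $f(d)\otimes v$ for some nonzero polynomial $f$. So the subspace $\C[d]v$ of $V$ is finite dimensional, and it is killed by $\n_-$. It contains an eigenvector of $d$. Thus $V$ is the simple quotient of a Verma module, and we conclude with \rf{verma}.
\end{proof}

\begin{remark}
The Lie algebra $\n_-$ is free on infinitely many generators. So the modules of type $(iii)$ are parametrized by the irreducible sequences of square matrices of a common size, up to simultaneous conjugation, the zero sequence being excluded.
\end{remark}

\end{document}
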